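\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Ub}{U_{\mathrm b}}
\newcommand{\Us}{U_{\mathrm s}}
\newcommand{\Vb}{V_{\mathrm b}}
\newcommand{\Vs}{V_{\mathrm s}}
\newcommand{\qm}{q_{\mathrm{min}}}
\newcommand{\Hp}{H_{\mathrm{per}}}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}

\title[Surface Lifshits Tails by Counting Boxes]{Lifshits Tails for Random Surface Potentials\\ by Counting Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kirsch and Warzel [J. Funct. Anal. {\bf 230} (2006) 222] on Lifshits tails for the integrated density of surface states. It covers their model in full, with short-range as well as long-range impurities. After division by the periodic ground state, Poincar\'e's inequality bounds the number of low eigenvalues by the number of boxes along the surface in which the random potential is mostly small. The argument needs no spectral gap, no adapted boundary conditions and no Temple inequality.
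\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model}
The subject of this paper is the random operator
\begin{equation}
 H:=-\Delta+\Ub+\Vb+\Vs
\end{equation}
on $L^2(\R^d)$, where $d=d_1+d_2$ and $d_1,d_2\ge1$. It describes an electron in a crystal whose interface $\R^{d_1}\times\{0\}$ carries impurities. The hypotheses and their labels are taken from Kirsch and Warzel \cite{KW06}.

Points are written as $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}$, and \emph{periodic} always means $\Z^{d_1}$-periodic in $x_1$. Positions are measured in the maximum norm and gradients in the Euclidean norm. We put $\Lambda_L:=[-\frac L2,\frac L2]^{d_1}$ and $S_L:=\Lambda_L\times\R^{d_2}$, and denote the Kato class \cite{Sim82} by $\mathcal K(\R^d)$.

The bulk is represented by a deterministic potential $\Ub$ and a random potential $\Vb$, which may be zero.
\medskip
\begin{itemize}
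\item[\bf B1] $\Ub\in\mathcal K(\R^d)\cap L^2_{\mathrm{loc}}(\R^d)$ is periodic, and $\infspec(-\Delta+\Ub)=0$.
\medskip
\item[\bf B2] $\Vb$ is $\Z^{d_1}$-ergodic and $0\le\Vb\in L^2_{\mathrm{unif}}(\R^d)$. There is $\kappa_{\mathrm b}>0$ such that, for each $t>0$, the cuboids $Q=\Lambda_L\times[-t\ln L,t\ln L]^{d_2}$ satisfy
\[
 \PP\Big\{\frac1{|Q|}\int_Q\Vb\,dx<\varepsilon\Big\}\ge\varepsilon^{\kappa_{\mathrm b}|Q|}
 \qquad\text{whenever } \varepsilon\le\varepsilon_0(t),\ L\ge L_0(t).
\]
\end{itemize}
\medskip
The impurities at the interface generate the alloy-type potential
\begin{equation}
 \Vs(x):=\sum_{i\in\Z^{d_1}}q_i\,f(x_1-i,x_2).
\end{equation}
\begin{itemize}
\item[\bf S1] The $q_i$ are i.i.d.\ and independent of $\Vb$. The support of their law is a compact subset of $]-\infty,0[$ with at least two points. Its minimum $\qm$ satisfies $\PP\{q_0\le\qm+\varepsilon\}\ge\varepsilon^{\kappa_{\mathrm s}}$ for some $\kappa_{\mathrm s}>0$ and all small $\varepsilon>0$.
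\medskip
\item[\bf S2] $f\ge0$ is positive on some non-empty open set, and $f\in\ell^1(L^p(\R^d))$ for some $p\ge2$ with $p>d/2$.
\end{itemize}
\medskip
Condition S2 is weaker than in \cite{KW06}, where $p>d$ is required. Giving every coupling its minimal value produces the periodic potential
\[
 \Us(x):=\qm\sum_{i\in\Z^{d_1}}f(x_1-i,x_2),\qquad \Us\in L^p_{\mathrm{unif}}(\R^d)\subset\mathcal K(\R^d),
\]
and the operator $\Hp:=-\Delta+\Ub+\Us$. The next two conditions say that $\Us$ lives near the interface and binds states there.
\medskip
\begin{itemize}
\item[\bf S3] $\sup_{x_1}|\Us(x_1,x_2)|\to0$ as $|x_2|\to\infty$.
\medskip
\item[\bf S4] $E_0:=\infspec\Hp<0$.
\end{itemize}
\medskip
Conditions B1--B2 and S1--S4 are in force throughout. With $\rho_i:=q_i-\qm\ge0$ we have
\begin{equation}\label{eq:dec}
 H=\Hp+W+\Vb,\qquad W(x):=\sum_{i\in\Z^{d_1}}\rho_i\,f(x_1-i,x_2)\ge0 .
\end{equation}
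The letters $c,C$ denote positive non-random constants, which may change from line to line but never depend on the length scales $\ell$ and $L$.

\subsection{Main results}
For $L\in\mathbb N$ let $H_L$ be the Dirichlet restriction of $H$ to $S_L$, that is, the Friedrichs extension from smooth functions with compact support in the open strip. Let $N(H_L,E)$ be the dimension of its spectral subspace for $]-\infty,E]$. This number increases with the strip and is superadditive under subdivision. The superadditive ergodic theorem \cite{AK81} (see also \cite{KM82}) therefore says the following. If $N(H_L,E)\le CL^{d_1}$ for all $L$, then almost surely
\begin{equation}\label{eq:IDSS}
 N(E):=\lim_{L\to\infty}\frac{N(H_L,E)}{L^{d_1}}
 =\lim_{L\to\infty}\frac{\EE\,N(H_L,E)}{L^{d_1}}
 =\sup_{L}\frac{\EE\,N(H_L,E)}{L^{d_1}} .
\end{equation}
For $E$ near $E_0$ the required bound is contained in Proposition~\ref{prop:count} below. The function $N$ is the integrated density of surface states. Its behavior at $E_0$ depends on which of two decay conditions holds.
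\medskip
\begin{itemize}
\item[\bf S5] $f(x)\le f_0|x_1|^{-d_1-2}$ for some $f_0$, all large $|x_1|$ and all $x_2$.
\medskip
\item[\bf S5'] There are $\alpha\in\,]d_1,d_1+2]$, constants $f_u,f_0>0$ and a non-empty open set $F_2\subset\R^{d_2}$ such that, for all large $|x_1|$ and all $x_2$,
\[
 f_u|x_1|^{-\alpha}1_{F_2}(x_2)\le f(x)\le f_0|x_1|^{-\alpha}.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Assume B1--B2, S1--S4 and either S5 or S5'. Set $\gamma:=d_1/2$ in the first case and $\gamma:=d_1/(\alpha-d_1)$ in the second. Then, for all small $\varepsilon>0$,
\begin{equation}\label{eq:main}
 \exp\big[-C\varepsilon^{-\gamma}|\ln\varepsilon|^{d_2+1}\big]\le N(E_0+\varepsilon)\le\exp\big[-c\,\varepsilon^{-\gamma}\big].
\end{equation}
In particular,
\[
 \lim_{E\downarrow E_0}\frac{\ln|\ln N(E)|}{\ln(E-E_0)}=-\gamma .
\]
\end{theorem}

The last assertion is Theorems 1.4 and 1.5 of \cite{KW06}. The bounds \eqref{eq:main} carry over to any non-decreasing function that agrees with $N$ off a countable set, so the left-continuous normalization used there makes no difference.

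The proof in \cite{KW06} adapts the method of Kirsch and Simon \cite{KS86} and Mezincescu \cite{Mez87}. It imposes Robin boundary conditions built from the gradient of the periodic ground state. It then bounds the spectral gap of the resulting strip operator by comparison with a separable one, and applies Temple's inequality. Decay away from the interface is derived from the Feynman--Kac formula. Shen \cite{She12} extended this scheme to anisotropically decaying $f$. Kirsch and Raikov \cite{KR17} found a different route, a reduction to known bulk results in dimension $d_1$, which requires a separable background and a bounded random potential. For bulk models Temple's inequality can be replaced by Thirring's \cite{SV17}, but a gap estimate is still needed.

Our proof rests on one consequence of S4: the norm of a state is controlled by its energy above $E_0$ and its norm in a fixed slab around the interface (Lemma~\ref{lem:slab}). In the slab the periodic ground state lies between two positive constants. Dividing by it thus leaves a problem for the free Laplacian on boxes, where Poincar\'e's inequality counts the low eigenvalues directly. The same lemma gives the transverse decay needed for the lower bound.

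The individual tools are not new. The ground-state representation is classical. It was used for gaps in \cite{KS87,KW06} and, together with Poincar\'e-type inequalities, for Lifshits tails in \cite{KN10}. Counting eigenvalues by imposing mean zero on selected boxes is the method of Fefferman and Phong \cite{Fef83}. David, Filoche and Mayboroda \cite{DFM21} applied it, through the landscape function, to bulk Lifshits tails without periodic background. The cut-off argument in Lemma~\ref{lem:slab} is of Agmon type \cite{Agm82}. The trial function and the probabilistic events in Section~\ref{sec:Lif} are essentially those of \cite{KS86,KW06}. No result of \cite{KW06} is used.

\section{Partially periodic potentials}
\subsection{Basic properties}
We identify periodic functions with functions on the cylinder $\Cy:=(\R/\Z)^{d_1}\times\R^{d_2}$. For $X=\R^d$ or $X=\Cy$ and real $u\in H^1(X)$, let
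\[
 h^{\mathrm b}_X[u]:=\int_X\big(|\nabla u|^2+\Ub u^2\big)\,dx,\qquad
 h_X[u]:=h^{\mathrm b}_X[u]+\int_X\Us u^2\,dx .
\]
A Kato potential $U$ satisfies $\int|U|u^2\le\delta\int|\nabla u|^2+C_\delta\int u^2$ on $\R^d$ for every $\delta>0$. If $U$ is periodic, the same holds on $\Cy$, by the elementary Lemma~\ref{lem:per} below applied to $-|U|/\delta$. Both forms are thus continuous on $H^1(X)$. The same lemma, B1 and S4 give
\begin{equation}\label{eq:bottom}
 h^{\mathrm b}_X\ge0,\qquad \inf_{\|u\|_{L^2(X)}=1}h_X[u]=E_0\qquad\text{for both choices of }X .
\end{equation}

We need one fact from regularity theory, Harnack's inequality (\cite{AS82}, \cite[Sec.~C.1]{Sim82}). \emph{If $U\in\mathcal K(\R^d)$, then every non-negative weak solution $\psi\in H^1_{\mathrm{loc}}(\R^d)$ of $-\Delta\psi+U\psi=E\psi$ is continuous, and $\psi(x)\le C\psi(y)$ for $|x-y|\le1$, with $C$ independent of $x$ and $y$.}

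\begin{proposition}\label{prop:gs}
The equation $\Hp\psi=E_0\psi$ has a bounded, continuous, strictly positive, periodic weak solution $\psi\in H^1(\Cy)$ with $\int_\Cy\psi^2dx=1$.
\end{proposition}

\begin{proof}
We use the direct method, as in \cite[Ch.~11]{LL01}. Take normalized $v_n\ge0$ with $h_\Cy[v_n]\to E_0$. They are bounded in $H^1(\Cy)$, so we may assume that they converge weakly to some $\psi\ge0$ with $\|\psi\|_2\le1$. The continuous non-negative form $h^{\mathrm b}_\Cy$ is weakly lower semicontinuous. Moreover, $\int_\Cy\Us v_n^2\to\int_\Cy\Us\psi^2$. Indeed, large $|x_2|$ contribute uniformly little by S3, and on bounded sets $v_n\to\psi$ in $L^{2p/(p-1)}$ by the Rellich--Kondrachov theorem, since $p>d/2$. Hence
\[
 E_0\|\psi\|_2^2\le h_\Cy[\psi]\le E_0 .
\]
As $E_0<0$, this forces $\|\psi\|_2=1$. So $\psi$ is a minimizer and solves the equation weakly on $\Cy$. Periodizing test functions shows that it also does so on $\R^d$. Harnack's inequality gives continuity, strict positivity and $\sup\psi\le C\|\psi\|_{L^2(\Cy)}$.
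\end{proof}

Put $d\mu:=\psi^2dx$. We call a real function $\varphi$ \emph{admissible} on $\R^d$ if it is a bounded $H^1$-function with compact support, and admissible on $\Cy$ if it is bounded and Lipschitz. In both cases $\varphi\psi$ and $\varphi^2\psi$ lie in $H^1(X)$, and
\[
 |\nabla(\varphi\psi)|^2=|\nabla\varphi|^2\psi^2+\nabla\psi\cdot\nabla(\varphi^2\psi).
\]
Testing the equation for $\psi$ with $\varphi^2\psi$ therefore yields the ground-state representation
\begin{equation}\label{eq:gsr}
 h_X[\varphi\psi]-E_0\int_X\varphi^2\,d\mu=\int_X|\nabla\varphi|^2\,d\mu .
\end{equation}

\subsection{Confinement to a slab}
Let $\Sigma_R:=\R^{d_1}\times[-R,R]^{d_2}$ and $m(r):=\int_{\Cy\cap\{|x_2|>r\}}d\mu$.

\begin{lemma}\label{lem:slab}
\mbox{}
\begin{itemize}
\item[a)] If $R$ is large enough, every admissible $\varphi$ on $\R^d$ satisfies
\[
 \int_{\R^d}\varphi^2\,d\mu\le C\int_{\R^d}|\nabla\varphi|^2\,d\mu+C\int_{\Sigma_R}\varphi^2\,dx .
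\]
\item[b)] There is $\beta>0$ such that $m(r)\le Ce^{-\beta r}$ for all $r\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be so large that $\Us\ge E_0/2$ for $|x_2|\ge r$, and put $\eta(x):=\min\{1,(|x_2|-r)_+\}$. Let $\varphi$ be admissible on $X$. Since $h^{\mathrm b}_X\ge0$, we have $h_X[\eta\varphi\psi]\ge\frac{E_0}2\int_X(\eta\varphi)^2d\mu$. By \eqref{eq:gsr} this means
\[
 \frac{|E_0|}{2}\int_X(\eta\varphi)^2\,d\mu\le\int_X|\nabla(\eta\varphi)|^2\,d\mu .
\]
With $K:=4/|E_0|$ it follows that
\begin{equation}\label{eq:ext}
 \int_{|x_2|>r+1}\varphi^2\,d\mu\le K\int_X|\nabla\varphi|^2\,d\mu+K\int_{r<|x_2|\le r+1}\varphi^2\,d\mu .
\end{equation}
For a), take $X=\R^d$ and $r=R-1$, and use that $\psi$ is bounded. For b), take $X=\Cy$ and $\varphi=1$. Then \eqref{eq:ext} reads $m(r+1)\le K\,(m(r)-m(r+1))$, so $m(r+1)\le\frac K{K+1}\,m(r)$ for all large $r$.
\end{proof}

\subsection{Appendix: Passing to the cylinder}
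It remains to supply the standard fact behind \eqref{eq:bottom}.

\begin{lemma}\label{lem:per}
Let $U\in L^1_{\mathrm{loc}}(\R^d)$ be periodic. The infimum of $\int_X(|\nabla u|^2+Uu^2)\big/\int_Xu^2$ over real, compactly supported Lipschitz functions $u\ne0$ is the same for $X=\R^d$ and $X=\Cy$.
\end{lemma}

\begin{proof}
Given $v$ on $\Cy$, put $u:=v\cdot\min\{1,\operatorname{dist}(x_1,\R^{d_1}\setminus\Lambda_n)\}$. Numerator and denominator for $u$ equal $n^{d_1}$ times those for $v$, up to $O(n^{d_1-1})$. Now let $n\to\infty$.

Given $u$ on $\R^d$, put $v:=\big(\sum_iu_i^2\big)^{1/2}$, where $u_i(x):=u(x_1+i,x_2)$. This is a compactly supported Lipschitz function on $\Cy$, and $|\nabla v|^2\le\sum_i|\nabla u_i|^2$ by the Cauchy--Schwarz inequality. Passing from $u$ to $v$ thus preserves $\int u^2$ and $\int Uu^2$ and does not increase $\int|\nabla u|^2$.
\end{proof}

\section{Proof of Lifshits tails}\label{sec:Lif}
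Under S5 we set $\alpha:=d_1+2$, so that $\gamma=d_1/(\alpha-d_1)\ge d_1/2$ in both cases. Throughout, $\ell$ is a large odd integer, and the energies considered lie at a distance of order $\ell^{-2}$ above $E_0$.

\subsection{Upper bound}
By S2 there are $f_1>0$, $j\in\Z^{d_1}$ and a bounded set $F\subset S_1$ of positive measure such that $f(x_1+j,x_2)\ge f_1$ on $F$. Under S5' we may take $F_2$ bounded. Fix $R$ as in Lemma~\ref{lem:slab}\,a), and so large that $\Sigma:=\Sigma_R$ contains $F$ and, under S5', also $\R^{d_1}\times F_2$. Being continuous, positive and periodic, $\psi$ has a positive lower bound on $\Sigma$.

For $\ell\ge2R$ we tile $\Sigma$ by the boxes
\[
 B_k:=(\Lambda_\ell+\ell k)\times[-R,R]^{d_2},\qquad k\in\Z^{d_1}.
\]
Fix $\theta>0$. A box $B$ is called \emph{good} if the set $G:=\{x\in B:W(x)\ge\ell^{-2}\}$ has measure $|G|\ge\theta|B|$, and \emph{bad} otherwise. The following deterministic estimate is the core of the proof.

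\begin{proposition}\label{prop:count}
There is $c_0>0$, depending on $\theta$ but not on $\ell$, such that for every odd multiple $L$ of $\ell$
\[
 N\big(H_L,E_0+c_0\ell^{-2}\big)\le\#\{\text{bad boxes contained in }S_L\}.
\]
\end{proposition}

\begin{proof}
Let $u$ be real and smooth with compact support in the open strip. Then $\varphi:=u/\psi$ is admissible. By \eqref{eq:dec}, \eqref{eq:gsr} and $\Vb\ge0$,
\begin{equation}\label{eq:energy}
 \mathcal E[u]:=\langle u,(H_L-E_0)u\rangle\ge\int\big(|\nabla\varphi|^2+W\varphi^2\big)\,d\mu .
\end{equation}
Let $\varphi_B$ be the Lebesgue mean of $\varphi$ over a box $B$. No side of $B$ is longer than $\ell$, so Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
 \int_B\varphi^2\,dx-|B|\varphi_B^2=\int_B(\varphi-\varphi_B)^2\,dx\le\ell^2\int_B|\nabla\varphi|^2\,dx .
\end{equation}
If $B$ is good, the mean is controlled as well:
\[
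 \theta|B|\varphi_B^2\le\int_G\varphi_B^2\,dx\le2\int_G(\varphi-\varphi_B)^2\,dx+2\int_G\varphi^2\,dx
 \le2\ell^2\int_B\big(|\nabla\varphi|^2+W\varphi^2\big)\,dx .
\]
We insert this in \eqref{eq:poinc} and sum over the boxes in $S_L$, which tile $\Sigma\cap S_L$:
\[
 \int_\Sigma\varphi^2\,dx\le\Big(1+\frac2\theta\Big)\ell^2\int_\Sigma\big(|\nabla\varphi|^2+W\varphi^2\big)\,dx+\sum_{B\text{ bad}}|B|\varphi_B^2 .
\]
On $\Sigma$ we have $dx\le C\,d\mu$. Hence \eqref{eq:energy} and Lemma~\ref{lem:slab}\,a) yield
\begin{equation}\label{eq:key}
 \|u\|_2^2\le C_1\ell^2\,\mathcal E[u]+C_1\sum_{B\text{ bad}}\frac{|\langle1_B/\psi,u\rangle|^2}{|B|}
\end{equation}
with $C_1$ independent of $\ell$, $L$ and the realization. Since $1_B/\psi\in L^2$, this inequality extends to complex $u$ and, by closure, to the form domain of $H_L$.

Put $c_0:=1/(2C_1)$. If the claim failed, the spectral subspace for $]-\infty,E_0+c_0\ell^{-2}]$ would contain a vector $u\ne0$ orthogonal to $1_B/\psi$ for every bad $B$. Then \eqref{eq:key} would give $\|u\|_2^2\le\frac12\|u\|_2^2$, which is impossible.
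\end{proof}

\begin{lemma}\label{lem:bad}
If $\theta$ is small enough, then $\PP\{B_0\text{ is bad}\}\le\exp[-c\,\ell^{2\gamma}]$ for all large $\ell$.
\end{lemma}

\begin{proof}
By S1 there is $\rho_*>0$ with $\sigma:=\PP\{\rho_0\ge\rho_*\}>0$. Call a site $i$ \emph{active} if $\rho_i\ge\rho_*$. By Hoeffding's inequality \cite{Hoe63}, among $n$ given sites at least $\sigma n/2$ are active, except with probability at most $e^{-\sigma^2n/2}$.

\emph{Quantum case: $\alpha=d_1+2$.} The $\ell^{d_1}=\ell^{2\gamma}$ sets $F+(i,0)$ with $i\in\Lambda_\ell\cap\Z^{d_1}$ lie in $B_0$ and overlap only in null sets. If $i-j$ is active, then $W\ge\rho_*f_1\ge\ell^{-2}$ on $F+(i,0)$. Outside an event of probability at most $\exp[-\sigma^2\ell^{2\gamma}/2]$ we thus have $|G|\ge\frac\sigma2|F|\ell^{d_1}$. So any $\theta\le\frac\sigma2|F|(2R)^{-d_2}$ will do.

\emph{Classical case: $\alpha<d_1+2$.} Let $r:=\delta\ell^{2/(\alpha-d_1)}$ with a fixed $\delta>0$. For large $\ell$ we have $r\ge\ell$, and there are at least $r^{d_1}$ sites with $r<|i|\le2r$. Each of them satisfies $r/2\le|x_1-i|\le3r$ for all $x_1\in\Lambda_\ell$. Outside an event of probability at most $\exp[-\sigma^2r^{d_1}/2]=\exp[-c\,\ell^{2\gamma}]$, condition S5' therefore gives
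\[
 W\ge\frac\sigma2\,r^{d_1}\rho_*f_u(3r)^{-\alpha}
 =\frac{\sigma\rho_*f_u}{2\cdot3^{\alpha}}\,\delta^{d_1-\alpha}\,\ell^{-2}\qquad\text{on }\Lambda_\ell\times F_2 .
\]
For small $\delta$ this is at least $\ell^{-2}$. So any $\theta\le|F_2|(2R)^{-d_2}$ will do.
\end{proof}

The strip $S_L$ contains $(L/\ell)^{d_1}$ boxes, all equally likely to be bad. Taking expectations in Proposition~\ref{prop:count} and using \eqref{eq:IDSS}, we obtain
\begin{equation}\label{eq:upper}
 N(E_0+c_0\ell^{-2})\le\ell^{-d_1}\,\PP\{B_0\text{ is bad}\}\le\exp[-c\,\ell^{2\gamma}].
\end{equation}
The upper bound in \eqref{eq:main} follows on choosing the largest odd $\ell$ with $c_0\ell^{-2}\ge\varepsilon$.

\subsection{Lower bound}
With $\beta$ from Lemma~\ref{lem:slab}\,b), set
\[
 M:=\frac2\beta\ln\ell,\qquad Q:=\Lambda_\ell\times[-2M,2M]^{d_2},\qquad r:=\ell^{2/(\alpha-d_1)}\ge\ell .
\]
Then $m(M)\le C\ell^{-2}$, and $Q$ is one of the cuboids in B2. Consider the event
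\[
 A:=\big\{\rho_i\le\ell^{-2}\text{ for all }|i|\le r\big\}\cap\Big\{\frac1{|Q|}\int_Q\Vb\,dx<\ell^{-3}\Big\}.
\]

\begin{lemma}\label{lem:trial}
There is $C_2>0$ such that, for all large $\ell$, we have $N(H_\ell,E_0+C_2\ell^{-2})\ge1$ on $A$.
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\chi\le1$ with compact support in the interior of $\Lambda_1$ and $\chi=1$ on $\Lambda_{1/2}$. Put
\[
 \varphi(x):=\chi(x_1/\ell)\,\min\{1,(M+1-|x_2|)_+\},\qquad u:=\varphi\psi .
\]
Then $u$ is a bounded $H^1$-function with compact support in the interior of $Q$. Mollification shows that it belongs to the form domain of $H_\ell$. By \eqref{eq:dec} and \eqref{eq:gsr}, the form of $H_\ell-E_0$ takes the value
\[
 \mathcal E[u]=\int|\nabla\varphi|^2\,d\mu+\int\Vb\varphi^2\,d\mu+\int W\varphi^2\,d\mu .
\]
Each of these terms is at most $C\ell^{d_1-2}$ on $A$. By periodicity of $\psi$, the first is at most $\ell^{d_1}(C\ell^{-2}+m(M))$. The second is at most $\|\psi\|_\infty^2\,\ell^{-3}|Q|$, and $|Q|\le C\ell^{d_1}(\ln\ell)^{d_2}$. For the third, note that $|x_1-i|\ge|i|/2$ if $x_1\in\Lambda_\ell$ and $|i|>r$. Since the $\rho_i$ are bounded and $r^{d_1-\alpha}=\ell^{-2}$, condition S5 or S5' gives
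\[
 W\le\ell^{-2}\,\frac{|\Us|}{|\qm|}+C\sum_{|i|>r}|i|^{-\alpha}\le C\ell^{-2}\,(|\Us|+1)\qquad\text{on }S_\ell .
\]
The third term is thus at most $C\ell^{d_1-2}\int_\Cy(|\Us|+1)\,d\mu$, and the last integral is finite.

On the other hand, $\|u\|_2^2\ge\lfloor\ell/2\rfloor^{d_1}(1-m(M))\ge c\,\ell^{d_1}$. Hence $\mathcal E[u]\le C_2\ell^{-2}\|u\|_2^2$.
\end{proof}

We now combine \eqref{eq:IDSS} and Lemma~\ref{lem:trial} with the probability bounds in S1 and B2. Since $\Vb$ and the $\rho_i$ are independent and $r^{d_1}=\ell^{2\gamma}\ge\ell^{d_1}$,
\begin{align*}
 N(E_0+C_2\ell^{-2})\ge\ell^{-d_1}\,\PP(A)
 &\ge\ell^{-d_1}\;\ell^{-2\kappa_{\mathrm s}(2r+1)^{d_1}}\;\ell^{-3\kappa_{\mathrm b}|Q|}\\
 &\ge\exp\big[-C\ell^{2\gamma}(\ln\ell)^{d_2+1}\big].
\end{align*}
Choosing the smallest odd $\ell$ with $C_2\ell^{-2}\le\varepsilon$ gives the lower bound in \eqref{eq:main}. Theorem~\ref{thm:main} is proved. \qed

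\section{Initial-scale estimate}
Kirsch and Warzel use Lifshits tails to start the multiscale analysis of Boutet de Monvel and Stollmann \cite{BdMS03}. The estimate needed for this purpose follows at once.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, for all small $\varepsilon>0$ and all $L\in\mathbb N$,
\[
 \PP\{\infspec H_L<E_0+\varepsilon\}\le L^{d_1}\exp[-c\,\varepsilon^{-\gamma}].
\]
\end{corollary}

\begin{proof}
The probability is at most $\EE\,N(H_L,E_0+\varepsilon)$, which by \eqref{eq:IDSS} is at most $L^{d_1}N(E_0+\varepsilon)$. Now apply \eqref{eq:main}.
\end{proof}

The other ingredients of the localization argument in \cite[Sec.~5]{KW06}, the Wegner estimate and the induction on scales, are quoted there from earlier work. We do not reprove them.

\end{document}
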